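# Products of GHZ states are the optimal probes for dynamical environmental noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best precision with which $N$ freely evolving qubits can estimate the spectral width $\gamma$ of Ornstein–Uhlenbeck noise. The qubits may be divided at will among common and independent realizations of the noise, and arbitrary entanglement, ancillas and feedback are allowed. For every $N$ and $\gamma$, we prove that a product of GHZ states is exactly optimal. It beats independent single-qubit probes if and only if $\gamma$ exceeds about $5.1\Gamma$, where $\Gamma$ is the coupling, whatever the value of $N\ge2$. For many qubits and fast noise the gain is $0.293\sqrt{\gamma/\Gamma}$, whereas the gain of a single GHZ state vanishes as $N\to\infty$. For a common Gaussian environment, we also find the exact range of dephasing in which the GHZ state is optimal for any even number of qubits. This range was previously known only for up to three qubits.

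---

A quantum system loses coherence at a pace set by the fluctuations of its surroundings. This limits quantum devices, but it also turns a few qubits into a sensor for those fluctuations. Entanglement speeds up the loss of coherence, so it can make the sensor more responsive or erase its signal. The problem is to find how much entanglement should be used, and in what form.

Quantum estimation theory makes this problem precise [1]. After $M$ repetitions, an unbiased estimator of a parameter $\gamma$ has variance at least $1/(MH)$, where $H$ is the quantum Fisher information (QFI) of the final state. The best protocol is the one with the largest $H$.

Single-qubit probes of classical Gaussian noise were optimized in Ref. [2]. Rossi and Paris [3] then showed that an $N$-qubit GHZ state in a common environment beats $N$ independent qubits when the noise is faster than a threshold $\gamma_0(N)$. Random sampling for $N\le4$ suggested that the GHZ state is optimal in that regime. For Gaussian dephasing, the optimal precision is also known in the limit of many levels [4,5], and a general upper bound was given in Ref. [6]. Other works allow control during the interaction or take total time as the resource [7,8].

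The closest result is due to Ratini, Carretta and Albarelli [9]. They cast the optimization of one dephased spin as a convex program and found the exact range of optimality of the GHZ state for two and three qubits. For larger systems they obtained necessary conditions and numerical results. Dividing probes into entangled clusters is a known strategy in noisy phase estimation [10,11].

In this paper we solve the problem of Ref. [3] for all $N$ and all $\gamma$, within a larger class of protocols. The upper bounds rest on the purification method [12,13]. The new ingredient is an explicit family of purifications whose cost is a Poisson average, which can be controlled for all $N$ at once. Complete proofs are in the Supplemental Material.

Each qubit evolves under $[\omega_0+B(t)]\sigma_z$. Here $B$ is a zero-mean Gaussian process with $\langle B(t)B(t')\rangle=\frac12\gamma\Gamma e^{-\gamma|t-t'|}$, and $\Gamma$ and $\omega_0$ are known. With $\tau=\gamma t$ and $\epsilon=\Gamma/\gamma$, the accumulated phase has variance $\beta$, where

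$$\beta=\epsilon b,\qquad b=\tau-1+e^{-\tau},\qquad \kappa\equiv\frac{\partial\ln\beta}{\partial\ln\gamma}=\frac{1-(1+\tau)e^{-\tau}}{b}.\tag{1}$$

We use $b$ to label the interaction time. A *block* is a set of $k$ qubits exposed to one realization of $B$ during the same time interval. The coherence between states with $j$ and $j'$ excitations is then multiplied by $e^{-2\beta(j-j')^2}$.

A *protocol* exposes a total of $N$ qubits, in blocks that see independent realizations. Arbitrary joint operations with noiseless ancillas may be performed before, between and after the exposures. Block sizes and times may depend on earlier outcomes. The four schemes compared in Ref. [3] are special cases, and so is every sequential or adaptive combination of them. We denote the largest attainable QFI by $H_N^{\rm opt}$.

Let us begin with one block. Put $s=k^2\beta$, and let $F_k(s)$ be the largest QFI for $\ln\beta$. The GHZ state gives [3]

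$$f(s)=\frac{4s^2}{e^{4s}-1}.\tag{2}$$

Define also

$$\theta(s)=\frac{s\sqrt{1+\cosh s}}{\cosh s},\qquad \nu(s)=e^{-s}\cosh s,$$

$$\hat F(s)=\min_\alpha\max\{\alpha^2,\ f+\nu(\theta-\alpha)^2\}.\tag{3}$$

Our first result is that, for every $k$,

$$F_k(s)\le\hat F(s)\quad\text{for }s\le\tfrac12,\qquad\text{with equality for even }k.\tag{4}$$

One has $\hat F=f$ exactly when $s\le s_*=0.284717\ldots$, where $e^{s_*}$ is the positive root of $z^5+2z^4-4z^2-z-2$. Hence **the GHZ state is optimal for any number of qubits when $k^2\beta\le s_*$, and for even $k$ only then**. For odd $k$, the threshold tends to $s_*$ as $k$ grows.

The number $s_*$ is the two-qubit threshold of Ref. [9], where it was shown to be an upper bound for all even $k$. Equation (4) shows that this bound is exact. It also identifies the next optimal probe. For even $k$ and $s_*<s\le\frac12$, this is a superposition of the GHZ state and a state with $k/2$ excitations, a member of the family of Ref. [14].

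Our second result limits the information per qubit at any dephasing strength:

$$F_k(s)\le V_0\sqrt s,\qquad V_0=\max_s\frac{f(s)}{\sqrt s}=0.29255\ldots,\tag{5}$$

with the maximum at $s_0=0.21855\ldots$. For any Gaussian process, every protocol obeys

$$H\le V_0\,N\,\sup_t\frac{(\partial_\gamma\beta)^2}{\beta^{3/2}}.\tag{6}$$

The constant is sharp. GHZ blocks of size $\sqrt{s_0/\beta}$ attain it when this size is an integer dividing $N$, and approach it for weak coupling and large $N$.

We now return to Ornstein–Uhlenbeck noise and optimize the times and the block sizes. A GHZ block at its best time has $\gamma^2H=q(k^2\epsilon)$, where

$$q(u)=\max_b\,\kappa^2f(ub).\tag{7}$$

Our main result is that, **for all $N$, $\gamma$ and $\Gamma$,**

$$\gamma^2H_N^{\rm opt}=\max_{k_1+\dots+k_m=N}\ \sum_{i=1}^m q(k_i^2\epsilon).\tag{8}$$

Only single qubits and blocks with $k^2\epsilon\le7/8$ are needed. Ancillas, feedback, entanglement between blocks and states other than GHZ give no further gain. The optimum is reached by measuring each qubit in the rotating-frame $\sigma_x$ basis and recording the parity of each block. Indeed, the parity has probabilities $(1\pm e^{-2s})/2$, whose Fisher information for $\ln\beta$ is $f(s)$.

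Equation (8) has three consequences.

*The threshold does not depend on $N$.* For every $N\ge2$, some protocol beats $N$ independent qubits if and only if $\gamma>\gamma_0(2)\simeq5.1\Gamma$. By contrast, the threshold for a single GHZ state grows as $\gamma_0(N)\simeq2N\Gamma$.

*The gain survives at large $N$.* Whenever $\epsilon\le7/8$ and $N^2\epsilon\ge0.18$,

$$0.0880\,N\sqrt\epsilon\ \le\ \gamma^2H_N^{\rm opt}\ \le\ 0.0941\,N\sqrt\epsilon.\tag{9}$$

Independent qubits give $Nq(\epsilon)\simeq0.321N\epsilon$ for fast noise, and a single GHZ state never exceeds $\max f\simeq0.162$. For $N\gg\sqrt{\gamma/\Gamma}\gg1$, the best blocks contain about $0.623\sqrt{\gamma/\Gamma}$ qubits, and the gain over independent qubits is $0.293\sqrt{\gamma/\Gamma}$. For example, take $N=100$ and $\gamma=10^3\Gamma$. Independent qubits give $\gamma^2H\simeq0.032$, while five GHZ blocks of twenty give $0.297$.

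*A single GHZ state is optimal only for $\gamma$ of order $N^2\Gamma$ or larger.* It is the best of all protocols when $\gamma\ge2.6N^2\Gamma$, and for $N\ge2$ it is suboptimal when $\gamma<\frac87N^2\Gamma$. If all qubits must share one environment, it is optimal for $\gamma\ge\frac87N^2\Gamma$, but not for even $N$ and $\gamma\le N^2\Gamma$. Thus the optimality above $\gamma_0(N)$ suggested in Ref. [3] does not extend to large $N$.

In conclusion, the optimal free-evolution probe for the correlation time of Ornstein–Uhlenbeck noise is a product of GHZ states, read out locally. The result counts exposed qubits rather than total time, and it excludes control during an exposure and partial correlations between blocks. We have not determined the exact single-block threshold for general odd $k$, or the single-block optimum for $s>\frac12$. Neither is needed for Eq. (8).

## Supplemental Material

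All decimals below are values of explicit elementary functions or of their roots and maxima. The inequalities between tabulated points follow from convexity or monotonicity.

### A. Arbitrary probes, independent environments

Remove the known rotation generated by $\omega_0$. Label the subspace with $j$ excitations by $x=(2j-k)\sqrt\beta$, so that $|x|\le a\equiv\sqrt s$, and let $\Pi_x$ be its projector. A block acts as

$$\rho\mapsto\sum_{x,x'}G_{xx'}\Pi_x\rho\,\Pi_{x'},\qquad G_{xx'}=e^{-(x-x')^2/2}.$$

The matrix $G$ is the Gram matrix of the real coherent states

$$\xi_x=e^{-x^2/2}\eta_x,\qquad \eta_x=\sum_n \frac{x^n}{\sqrt{n!}}\,|n\rangle .$$

A *certificate* is a family of real vectors $v_x$ such that

$$\langle v_x|\xi_{x'}\rangle+\langle\xi_x|v_{x'}\rangle=\dot G_{xx'}\equiv2\,\partial_{\ln\beta}G_{xx'}=-(x-x')^2G_{xx'}.\tag{10}$$

Its *value* is $\max_x\|v_x\|^2$. Let $\bar F_k(s)$ be the infimum of the values. We show that every protocol satisfies

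$$\gamma^2H\le\max_{k_1+\dots+k_m=N}\sum_iQ_{k_i},\qquad Q_k=\sup_b\kappa^2\bar F_k(k^2\epsilon b).\tag{11}$$

The argument is that of Refs. [12,13]. The isometry $T=\sum_x\Pi_x\otimes\xi_x$ dilates the block channel. By Eq. (10), $\dot T=\frac\kappa2\sum_x\Pi_x\otimes v_x$ reproduces the derivative of the channel with respect to $\ln\gamma$. The diagonal of Eq. (10) gives $\langle\xi_x|v_x\rangle=0$, so $T^\dagger\dot T=0$.

Dilate all other operations, and control $T$ on a register holding the chosen block size and time. The derivative of the final pure state is $\sum_i\Psi_i$, where $\Psi_i$ has $\dot T$ in place of $T$ in round $i$. Because $T^\dagger\dot T=0$, these vectors are orthogonal to each other and to the state. Monotonicity of the QFI then gives $\gamma^2H\le4\sum_i\|\Psi_i\|^2$.

Each term $4\|\Psi_i\|^2$ is at most the expectation of $\kappa^2$ times the certificate value in round $i$. The block sizes sum to at most $N$ on every branch, which proves Eq. (11). The same argument for one block gives $F_k\le\bar F_k$.

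### B. Arbitrary probes, common environment

Let $\hat n$ be the number operator. Since $(\hat n-x^2)\xi_x=x\partial_x\xi_x$, any real antisymmetric $A$ gives a certificate

$$v_x=(L-x^2)\xi_x,\qquad L=\hat n+A,\qquad \|v_x\|^2=\|L\xi_x\|^2-x^4 .$$

For a bounded sequence $\mu_n$, choose

$$A=\sum_{n\ge0}\mu_n\sqrt{(n+1)(n+2)}\,\big(|n\rangle\langle n+2|-|n+2\rangle\langle n|\big).$$

With $r=x^2$,

$$\langle n|L\eta_x\rangle=\frac{x^n}{\sqrt{n!}}\Big[n+\mu_nr-\mu_{n-2}\frac{n(n-1)}r\Big].\tag{12}$$

Square this and sum over $n$. The coefficient of $r^j/j!$ in $\|L\eta_x\|^2$ is

$$j^2+j(j-1)\mu_{j-2}^2+(j+1)(j+2)\mu_j^2-4j\mu_{j-1}-2j(j-1)\mu_j\mu_{j-2}.$$

Subtracting the coefficient $j(j-1)$ of $r^2e^r$ gives a Poisson average:

$$\|v_x\|^2=g(r)=e^{-r}\sum_{j\ge0}c_j\frac{r^j}{j!},\tag{13}$$

$$c_j=j(1-4\mu_{j-1})+(4j+2)\mu_j^2+j(j-1)(\mu_j-\mu_{j-2})^2 .$$

Any bound on $g$ over $[0,s]$ holds for all $k$.

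If $c_j\ge c$ for all $j\ge2$, then $e^r[g(r)-c]$ is convex. In that case

$$g(0)\le c\ \text{ and }\ g(s)\le c\quad\Longrightarrow\quad g\le c\ \text{ on }[0,s].\tag{14}$$

A constant sequence $\mu_n=\mu$ gives $g=(1-2\mu)^2r+2\mu^2$. With $\mu=s/(2s+1)$ we recover the single-mode form of the bound of Ref. [6]:

$$\bar F_k(s)\le\frac{s}{2s+1}.\tag{15}$$

### C. GHZ and three-level probes, common environment

*The certificate.* Put $p_n=s^n/n!$. With these weights, the mean of $n$ over odd $n$ is $\lambda_o=s\coth s$. Its mean over even $n\ge2$ is $\lambda_e=s\coth(s/2)$. Choose $\mu_0=0$ and

$$\mu_n=\frac1{sp_n}\sum_{m=n+2,\,n+4,\dots}(m-\lambda)p_m\qquad(n\ge1),$$

where $\lambda$ is $\lambda_o$ or $\lambda_e$ according to the parity of $n$. Call the resulting operator $L'$.

The vacuum decouples from $L'$. By Eq. (12), the odd part of $\eta_a$ is an eigenvector of $L'$ with eigenvalue $\lambda_o$. The even part with $n\ge2$ is an eigenvector with eigenvalue $\lambda_e$. Write the latter as $D\chi$, with $\|\chi\|=1$ and $D^2=\cosh s-1$.

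For $\alpha\ge0$, set $L=L'+\alpha(|0\rangle\langle\chi|-|\chi\rangle\langle0|)$. Then

$$\|L\eta_x\|^2=\|L'\eta_x\|^2-2\alpha\langle\chi|L'\eta_x\rangle+\alpha^2+\alpha^2\langle\chi|\eta_x\rangle^2 .\tag{16}$$

At $x=a$ this equals $\lambda_o^2\sinh s+(\lambda_eD-\alpha)^2+\alpha^2D^2$. Completing the square in $\alpha$, we find

$$g(0)=\alpha^2,\qquad g(s)=f+\nu(\theta-\alpha)^2 .\tag{17}$$

For $k\le2$ there are no other levels. Hence $\bar F_1=f$ and $\bar F_2\le\hat F$ for all $s$.

*Attainment.* For even $k$, take a pure probe with weight $p$ on $x=0$ and $(1-p)/2$ on each of $x=\pm a$. Its QFI is the minimum, over Hermitian $h$, of the weighted mean of $\|v_x+ih\xi_x\|^2$ [12].

The three vectors $v_x$ lie in the span of $\xi_0$ and $\xi_{\pm a}$, and components outside this span only increase the norms. By convexity we may average over complex conjugation and over $x\to-x$. The only remaining freedom is a rotation in the plane of $|0\rangle$ and $\chi$, that is, a change of $\alpha$. The QFI is therefore

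$$\min_\alpha\big\{p\alpha^2+(1-p)[f+\nu(\theta-\alpha)^2]\big\}.$$

Let $\hat\alpha$ be the minimizer in Eq. (3). For $p=\nu(\theta-\hat\alpha)/[\hat\alpha+\nu(\theta-\hat\alpha)]$, the minimum above is at $\hat\alpha$ and equals $\hat F$. Thus $F_k\ge\hat F$ for even $k$ and all $s$. By Eq. (15), $\hat F\le\frac14$ and $\hat\alpha\le\frac12$ when $s\le\frac12$.

*The intermediate levels.* Let $s\le\frac12$. We have $0\le\mu_1=\coth s-1/s\le s/3$. For $n\ge2$ we have $0<m-\lambda\le m-1$ in the sum defining $\mu_n$, so

$$0\le\mu_n\le\frac s4\sum_{i\ge0}\Big(\frac{s^2}{12}\Big)^i\le\frac s3 .$$

The coefficients in Eq. (13) for $L'$ are therefore at least $j(1-4s/3)$.

The last term in Eq. (16) has nonnegative Taylor coefficients in $r$. Since $L'^{\,T}=2\hat n-L'$,

$$\langle\chi|L'\eta_x\rangle=\frac1D\sum_{j\ge1}(4j-\lambda_e)\frac{s^jr^j}{(2j)!}.$$

Using $\lambda_e\ge2$ and $D\ge s/\sqrt2$, the coefficients for $L$ at $\alpha=\hat\alpha$ satisfy, for $j\ge2$,

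$$c_j\ge j\Big(1-\frac{4s}3\Big)-2\sqrt2\,\hat\alpha\,s^{j-1}\frac{(j-1)!}{(2j-2)!}\ \ge\ \frac23-\frac{\sqrt2}4>\frac14\ge\hat F .$$

Equations (14) and (17) give $\bar F_k\le\hat F$. This proves Eq. (4).

Finally, $\hat F=f$ if and only if $\theta^2\le f$. With $z=e^s$, this reads $z(z+1)^3(z-1)\le2(z^2+1)$, which is $s\le s_*$. For odd $k$ and fixed $s>s_*$, use the level $x=a/k$ in place of $x=0$. The output has full rank on the three levels, so its QFI tends to $\hat F>f$ as $k\to\infty$.

### D. Bounds above the threshold

*The range $s_*\le s\le\frac12$.* Put $\Delta=s-s_*$ and $\ell(s)=f(s_*)+0.18\Delta$. We use

$$f(s_*)=\theta(s_*)^2=0.152718,\qquad f'(s_*)=0.17419,\qquad\theta'(s_*)=1.29184 .$$

We claim that $\hat F\le\ell$. Taking $\alpha=\min(\theta,\sqrt\ell)$, it suffices to show

$$\nu\,(X-Y)_+^2\le Z,$$

where

$$X=\frac{\theta-\theta(s_*)}\Delta,\qquad Y=\frac{\sqrt\ell-\sqrt{\ell(s_*)}}\Delta,\qquad Z=\frac{\ell-f}{\Delta^2}.$$

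The functions $\nu$ and $Y$ are decreasing. So is $X$, because $\theta=s\sqrt{\operatorname{sech}s+\operatorname{sech}^2s}$ is $s$ times a concave decreasing function on this range, and hence concave. The series $f'''=8-\frac{64}3s^2+\frac{256}9s^4-\cdots$ alternates with decreasing terms, so $f'''>0$. Together with $f'(s_*)<0.18$, this makes $Z$ decreasing. One comparison per interval $[s_1,s_2]$ therefore suffices:

| $[s_1,s_2]$ | $\nu(s_1)[X(s_1)-Y(s_2)]^2$ at most | $Z(s_2)$ at least |
|---|---|---|
| $[s_*,0.35]$ | 0.890 | 0.958 |
| $[0.35,0.42]$ | 0.813 | 0.843 |
| $[0.42,0.5]$ | 0.735 | 0.754 |

*The range $s\ge\frac12$.* Take $\mu_n=\mu$ for $n\ge2$, and put $\delta_i=\mu_i-\mu$. Equation (13) becomes

$$g=(1-2\mu)^2r+2\mu^2+e^{-r}\Big(d_0+d_1r+d_2\frac{r^2}2+d_3\frac{r^3}6\Big),$$

with

$$d_0=2(\mu_0^2-\mu^2),\quad d_1=6(\mu_1^2-\mu^2)-4\delta_0,\quad d_2=2\delta_0^2-8\delta_1,\quad d_3=6\delta_1^2 .$$

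We use the following parameters. The last three columns are rounded up.

| $[s_1,s_2]$ | $\mu_0,\ \mu_1,\ \mu$ | $g(0)/\sqrt{s_1}$ | $g(s_1)/\sqrt{s_1}$ | $g(s_2)/\sqrt{s_2}$ |
|---|---|---|---|---|
| $[0.5,0.64]$ | 0.311, 0.2, 0.14 | 0.2736 | 0.2687 | 0.2723 |
| $[0.64,0.9]$ | 0.33, 0.27, 0.18 | 0.2723 | 0.2693 | 0.2702 |
| $[0.9,1.44]$ | 0.36, 0.315, 0.25 | 0.2733 | 0.2570 | 0.2693 |
| $[1.44,2.25]$ | 0.4, 0.37, 0.34 | 0.2667 | 0.2541 | 0.2556 |

The second derivative is given by

$$e^rg''=(d_0-2d_1+d_2)+r\Big[d_1-2d_2+d_3+(d_2-2d_3)\frac r2\Big]+d_3\frac{r^3}6 .$$

In the four rows, the constant term exceeds $0.85$, $0.19$, $0.07$ and $0.08$. The bracket exceeds $0.15$, $0.69$, $0.40$ and $0.08$ on $[0,s_2]$. Thus $g$ is convex.

Since $\sqrt s$ is concave, $g(r)\le0.2738\sqrt s$ whenever $r\le s$ and $s\in[s_1,s_2]$. For $s\ge2.25$ the same bound follows from Eq. (15). Also, $\ell/\sqrt s$ decreases on $[s_*,\frac12]$ and is below $0.2738$ at $s=0.41$. Altogether, for every $k$,

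$$\frac{\bar F_k(s)}{\sqrt s}\le V(s)\equiv\begin{cases}f(s)/\sqrt s,&s\le s_*,\\ \ell(s)/\sqrt s,&s_*\le s<0.41,\\ 0.2738,&s\ge0.41.\end{cases}\tag{18}$$

The maximum of $V$ is $V_0$, which proves Eq. (5). Section A used only the form of the block channel, so Eq. (6) follows for any Gaussian process.

### E. Optimal interaction time

Call a positive function *log-concave* if its logarithm is concave in the logarithm of its argument. The function $f$ is strictly log-concave, since its logarithmic slope is $2-4s/(1-e^{-4s})$.

For $\kappa^2$, differentiation gives

$$\sigma\equiv-\frac{d\ln\kappa^2}{d\ln b}=2-\frac{2\tau[(\tau-1)e^\tau+1]}{(e^\tau-1-\tau)(e^\tau-1)}=2-2\,\frac{\sum_{m\ge3}m(m-2)\tau^m/m!}{\sum_{m\ge3}(2^m-2-m)\tau^m/m!}.$$

The ratios of corresponding coefficients decrease strictly with $m$. The ratio of the two positive series therefore decreases with $\tau$ [15], and $\sigma$ increases from $0$ to $2$. It follows that $\kappa$ is decreasing and that $U(b)=\kappa^2\sqrt b$ is strictly log-concave. The maximum of $U$ is $U_0=0.32148<0.3215$, at $b_0\simeq0.563$.

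Partial maximization preserves concavity, so

$$W(u)\equiv\frac{q(u)}{\sqrt u}=\max_b\,U(b)\frac{f(ub)}{\sqrt{ub}}$$

is strictly log-concave too. Its maximum is $U_0V_0=0.09405$, at $u_0=s_0/b_0\simeq0.388$. For a block with $u=k^2\epsilon$, Eq. (18) gives

$$Q_k\le\sqrt u\,\sup_bU(b)V(ub).$$

Set $u_1=7/8$ and $b_*=s_*/u_1$. The key estimate is

$$U(b)V(s)\le U(b_*)V(s_*)=0.088092\qquad\text{for }s\ge s_*,\ b\le s/u_1 .\tag{19}$$

To prove it, use the tangents to $\ln U$ at $b_*$ (where $\tau=0.931383$) and at $\tau=1.05$:

$$U(b)\le0.307790\Big(\frac b{b_*}\Big)^{0.14881},\qquad U(b)\le0.315821\Big(\frac b{0.399938}\Big)^{0.09968}.$$

Both bounds increase with $b$, so we may put $b=s/u_1$. The logarithm of either bound times $\ell/\sqrt s$ is convex in $\ln s$, so only endpoints need checking.

- On $[s_*,0.32]$, the first tangent gives equality at $s_*$ and less than $0.08807$ at $0.32$.
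- On $[0.32,0.41]$, the second tangent gives less than $0.08803$ and $0.08783$ at the two ends.
- For $s\ge0.41$, the product is at most $0.3215\times0.2738<0.08803$.

This proves Eq. (19).

Let $W_1=W(u_1)$. Inserting the first tangent in the definition of $W$ gives a function of $s$ with its maximum at $s\simeq0.275$. From this and the value at $b_*$,

$$0.08809<W_1<0.0882 .$$

Suppose that $u\le u_1$ and $s\ge s_*$. Log-concavity gives $U(s/u)/U(s_*/u)\le U(s/u_1)/U(b_*)$. By Eq. (19),

$$U(s/u)V(s)\le U(s_*/u)V(s_*)\le W(u).$$

For $s\le s_*$ the bound $W(u)$ holds by definition. Hence

$$Q_k=q(k^2\epsilon)\qquad\text{if }k^2\epsilon\le u_1 .\tag{20}$$

Suppose instead that $u\ge u_1$. Values $s\le s_*$ contribute at most $W(u)\le W_1$, and values $s\ge s_*$ are covered by Eq. (19). Hence

$$Q_k\le W_1k\sqrt\epsilon\qquad\text{if }k^2\epsilon\ge u_1 .\tag{21}$$

### F. Maximal QFI values

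Independent GHZ blocks attain the right-hand side of Eq. (8). By Eqs. (11) and (20), it remains to show that every block with $k\ge2$ and $k^2\epsilon>u_1$ is matched by a partition into GHZ blocks.

*Fast noise, $\epsilon\le u_1$.* We show by induction on $k$ that, if $k^2\epsilon\ge0.18$, there is a partition of $k$ with all $k_i^2\epsilon\le u_1$ and

$$\sum_ik_iW(k_i^2\epsilon)\ge kW_1 .\tag{22}$$

Multiplying by $\sqrt\epsilon$ and comparing with Eq. (21) then gives the claim. We need the following lower bounds, obtained by evaluating Eq. (7) at the stated times.

| $u$ | 7/72 | 0.14 | 0.18 | 0.27 | 7/18 | 0.72 |
|---|---|---|---|---|---|---|
| $\tau$ | 1.95 | 1.75 | 1.65 | 1.45 | 1.29 | 1 |
| $W(u)$ at least | 0.0771 | 0.0843 | 0.0883 | 0.0927 | 0.0940 | 0.0905 |

Log-concavity gives $W\ge W_1$ on $[0.18,u_1]$. This settles the case $k^2\epsilon\le u_1$.

Otherwise, split $k$ into $j=\lfloor k/2\rfloor$ and $k-j$. If $j^2\epsilon\ge0.18$, apply the induction hypothesis to both parts. If not, then $(j/k)^2<0.18/u_1$, which leaves $k=3,5,7,9$. In these cases both parts have $u<0.72$.

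For $k=5,7,9$, we have $j^2\epsilon\in[0.14,0.18]$ and $(j+1)^2\epsilon\in[0.27,0.405]$. By the table and log-concavity, the two parts have $W\ge0.0843$ and $W\ge0.0927$. Their weighted mean exceeds $0.0885>W_1$.

For $k=3$, we have $\epsilon\in[7/72,0.18]$. Let $y\in[0,1]$ be the position of $\ln\epsilon$ in the corresponding interval. Log-concavity and $e^z\ge1+z$ give

$$W(\epsilon)+2W(4\epsilon)\ge0.2651+y\Big[0.0771\ln\frac{883}{771}+0.188\ln\frac{905}{940}\Big]\ge0.2651>3W_1 .$$

This proves Eq. (22).

*Slow noise, $\epsilon>u_1$.* We show that $\kappa^2\bar F_k(k^2\beta)\le kq(\epsilon)$ for all $k\ge2$ and all times.

If $\beta\le s_0$, then $b\le s_0/\epsilon<b_0$. The left-hand side is at most $k\sqrt\epsilon\,U(s_0/\epsilon)V_0\le kq(\epsilon)$.

If $s_0\le\beta\le\frac13$, Eq. (18) gives $\bar F_k\le0.2738k\sqrt\beta\le kf(\beta)$, because $f(\beta)/\sqrt\beta\ge0.275$ on this range.

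If $\beta\ge\frac13$, compare with a single qubit at $\beta=\frac13$. Since $\kappa$ is decreasing, it suffices to show $\bar F_k\le0.159k<kf(\frac13)$.

- For $k\ge4$, this follows from Eq. (15).
- For $k=2$, we have $s\ge\frac43$, so $f<0.035$ and $\nu<0.535$. Also, $\theta=\sqrt2\,se^{-s/2}(1+e^{-s})/(1+e^{-2s})<1.26$. Equation (17) with $\alpha=0.55$ gives $\bar F_2<0.305$.
- For $k=3$ and $\beta\le1$, Eq. (15) gives $\bar F_3\le9/19<0.477$.
- For $k=3$ and $\beta\ge1$, use the certificate $v_x=\frac12\sum_{x'}(G^{-1}\dot G)_{x'x}\xi_{x'}$. Here $G\ge0.72\,\mathbb I$ by diagonal dominance, and each column of $\dot G$ has squared norm below $0.59$. Thus $\bar F_3<0.21$.

This completes the proof of Eq. (8).

*Consequences.* A block contributes $\sqrt\epsilon\,W(k^2\epsilon)$ per qubit. Equation (9) follows from Eq. (22) and $W\le U_0V_0$.

If $W(4\epsilon)\le W(\epsilon)$, log-concavity gives $W(k^2\epsilon)\le W(\epsilon)$ for all $k$, so single qubits are optimal. Otherwise a pair already does better. The ratio $W(4\epsilon)/W(\epsilon)$ is strictly decreasing and equals one at $\epsilon\simeq0.196$, which gives $\gamma_0(2)\simeq5.1\Gamma$. The large-$N$ expressions follow from $q(u)/u\to\max_b\kappa^2b\simeq0.321$ as $u\to0$ and $q(u)\to\max f$ as $u\to\infty$.

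If $N^2\epsilon\le u_0$, splitting can only lower $W$, so one GHZ block is optimal. If $N\ge2$ and $N^2\epsilon>u_1$, then $W(N^2\epsilon)<W_1$. One GHZ block is then beaten by the partition in Eq. (22) when $\epsilon\le u_1$, and by single qubits otherwise.

In a single environment, Eq. (20) gives optimality of the GHZ state for $N^2\epsilon\le u_1$. For $u=N^2\epsilon\ge1$, the value of $\sigma$ at $b=s_*/u$ is below $0.324$, while the logarithmic slope of $f$ at $s_*$ is $0.3247$. The best GHZ interaction time therefore has $s>s_*$. For even $N$, the three-level probe of Section C is strictly better at that time.
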